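# When are the Kapovich–Leeb–Porti domains of discontinuity nonempty?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapovich, Leeb and Porti attach a cocompact domain of discontinuity to an Anosov subgroup of a semisimple Lie group and a balanced ideal in the Weyl group. For Borel Anosov subgroups, and outside some types, they show that *some* balanced ideal gives a nonempty domain. We show that *every* balanced ideal gives a dense domain, in every semisimple group, apart from one exception caused by uniform lattices in rank one factors. For arbitrary parabolic type, and without the Anosov hypothesis, we show that at most six explicit ideals per simple factor can give an empty domain.

## 1. Introduction

Let $G$ be a noncompact semisimple Lie group with finite center. Nothing is lost by assuming that $G$ is connected, adjoint and without compact factors. Let $(W,S)$ be the Weyl group of its restricted root system, with length $\ell$, Bruhat order $\le$, longest element $w_0$ and opposition involution $\iota(s)=w_0sw_0$. "Type" refers to $W$, so type $B_n$ includes $C_n$ and $BC_n$.

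For $\emptyset\ne\Theta\subset S$, let $F_\Theta=G/P_\Theta$, where the parabolic subgroup $P_\Theta$ has Weyl group $W_{S\setminus\Theta}$. The full flag manifold is $F=F_S$, and its points are called chambers. We write $\mathbb K$ for $\mathbb R$, $\mathbb C$ or $\mathbb H$, and put $\kappa=\dim_{\mathbb R}\mathbb K$.

Fix $\Theta=\iota\Theta$. A subset of $F_\Theta$ is *antipodal* if its points are pairwise opposite. An infinite discrete subgroup $\Gamma<G$ is *$\Theta$-transverse* if it is a convergence subgroup of type $\Theta$ in the sense of [KLP] and its limit set $\Lambda\subset F_\Theta$ is antipodal. All $\Theta$-Anosov subgroups, called CEA subgroups in [KLP], are $\Theta$-transverse. "Borel" means $\Theta=S$.

An *ideal* $I\subset W$ is a downward closed subset. It is *balanced* if $W=I\sqcup w_0I$, and *$\Theta$-balanced* if in addition $W_{S\setminus\Theta}I=I$. Let $C_v(c)$ be the Bruhat cell of chambers in position $v$ relative to a chamber $c$. For $x\in F_\Theta$ and any chamber $c$ over $x$, put
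$$T_I(x)=\bigcup_{v\in I}C_v(c),\qquad T_I(\Lambda)=\bigcup_{x\in\Lambda}T_I(x),\qquad \Omega_I=F\setminus T_I(\Lambda).$$
The domains of [KLP] in partial flag manifolds have these open sets as preimages. Our results therefore apply to them as well.

### Previous results

The main results of [KLP] are the following.

* If $\Gamma$ is $\Theta$-transverse and $I$ is $\Theta$-balanced, then $\Gamma$ acts properly discontinuously on $\Omega_I$. If $\Gamma$ is $\Theta$-Anosov, the action is cocompact.
* If $\Gamma$ is Borel transverse and $G$ has a simple factor not of type $A_1$, $B_2$ or $G_2$, then $\Omega_I\neq\emptyset$ for some balanced $I$.

The other general nonemptiness results known to us require $\Lambda$ to have small dimension. This is the hypothesis of Guichard–Wienhard [GW], and of Stecker's correspondence between balanced ideals and nonempty cocompact domains [St].

For certain $G$, such dimension bounds hold automatically. Borel Anosov subgroups of many split groups are virtually free or surface groups; see [CT, De, DGR, ER]. Recently Li [Li] proved that $\{P_1,P_q\}$-Anosov subgroups of $\mathrm{PO}(p,q)$, $p>q\ge2$, have virtual cohomological dimension less than $p$, and deduced a bound for split $G_2$. Combined with a dimension count, these results give the corresponding cases of Theorem A below.

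### New results

**Theorem A.** *Let $\Gamma<G$ be Borel Anosov and let $I$ be any balanced ideal. Then the cocompact domain of discontinuity $\Omega_I$ is dense in $F$, with exactly one exception: $\Gamma$ projects to a uniform lattice in a simple factor $G_1$ of real rank one, and $I$ consists of the elements of $W$ with trivial $G_1$-component. In that case $\Omega_I=\emptyset$.*

To treat arbitrary $\Theta$, put $I_u=\{v\in W: v\not\ge u\}$. Call $u$ *exceptional* if it lies in one irreducible factor of $W$ and appears in the following table, in Bourbaki's numbering.

| Type of the factor | Exceptional elements |
|---|---|
| $A_1$ | $s_1$ |
| $A_{2n-1}$, $n\ge2$ | $s_ns_{n-1}\cdots s_1$ and $s_ns_{n+1}\cdots s_{2n-1}$ |
| $B_n$, $n\ge2$ | $s_1\cdots s_n$ and $s_n\cdots s_1$; also $s_3s_2s_3$ if $n=3$ and all the multiplicities $m_s$ of §2 are equal |
| $D_n$, $n\ge4$ | products along paths of $n-1$ distinct nodes of the Dynkin diagram that start at an $\iota$-fixed node |
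| $G_2$ | $s_1s_2s_1$ and $s_2s_1s_2$ |

**Theorem B.** *Let $\Gamma<G$ be $\Theta$-transverse and let $I$ be $\Theta$-balanced. Then $\Omega_I$ is either dense or empty. If it is empty, then:*

1. *$\Lambda$ is homeomorphic to a sphere, and $I=I_u$ for an exceptional $u$.*
2. *If moreover $\Theta=S$, the simple factor of $G$ corresponding to $u$ has rank one or is locally isomorphic to one of*
$$\mathrm{SO}(p,q)\ (p\ge q\ge2,\ p\ge3),\qquad \mathrm{SU}(p,q),\ \mathrm{Sp}(p,q)\ (p>q\ge2),\qquad G_{2(2)}.\tag{$*$}$$

**Corollary C.**

1. *Suppose that each simple factor of $G$ has type $A_{2n}$, $E_6$, $E_7$, $E_8$ or $F_4$, or is locally $\mathrm{SL}(m,\mathbb K)$ with $\kappa m\notin\{2,4,8,16\}$. Then $\Omega_I$ is dense for every $\Theta$, every $\Theta$-transverse $\Gamma$ and every $\Theta$-balanced $I$.*
2. *If $G$ has real rank at least $3$ or has type $A_2$, there is a single balanced $I$ such that $\Omega_I$ is dense for all Borel transverse $\Gamma$.*

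Part 2 contains the nonemptiness theorem of [KLP].

The groups in $(*)$ are handled by a dynamical argument. Let $\mathrm U(p,q;\mathbb K)$ denote $\mathrm O(p,q)$, $\mathrm U(p,q)$ or $\mathrm{Sp}(p,q)$. A representation into it is *$P_j$-Anosov* if the ratio of the $j$-th to the $(j+1)$-st singular value grows uniformly exponentially in the word length.

**Theorem D.** *Let $p\ge q\ge2$, let $\Gamma$ be a hyperbolic group with $\partial\Gamma\cong S^{\kappa p-1}$, and let $\rho:\Gamma\to\mathrm U(p,q;\mathbb K)$ be $P_1$-Anosov.*

1. *If $\mathbb K=\mathbb R$ and $p\ge3$, then $\rho$ is not $P_2$-Anosov.*
2. *If $\mathbb K\neq\mathbb R$ and $p>q$, then $\rho$ is not $P_q$-Anosov.*

Part 1 for $q=2$ is due to Li. Part 1 also covers $p=q$, which Li's theorem excludes. Part 2 is a complex and quaternionic analogue of Li's theorem.

We do not decide whether a Borel transverse, non-Anosov subgroup of a group in $(*)$ can have an empty domain.

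## 2. Sets whose thickening fills the flag manifold

For $s\in S$ with simple root $\alpha$, put $m_s=\dim\mathfrak g_\alpha+\dim\mathfrak g_{2\alpha}$. Let $d(v)$ be the sum of the $m_s$ over the letters of a reduced word for $v$. Put $N=\dim F=d(w_0)$, so that $d(w_0v)=N-d(v)$. We use two standard facts.

**(B1)** The cells $C_v(c)\cong\mathbb R^{d(v)}$ form a CW decomposition of $F$ whose mod 2 boundary maps vanish [DKV, Mi]. The closure of $C_w(c)$ is $X_w(c)=\bigcup_{v\le w}C_v(c)$.

**(B2)** If $c,c'$ are opposite chambers, then $C_u(c)\cap C_v(c')$ is empty unless $v\ge w_0u$. For $v=w_0u$ it is a single point, which depends continuously on $(c,c')$. See [KLP, §3.3].

In this section $I$ is $\Theta$-balanced and $\Lambda\subset F_\Theta$ is any nonempty compact antipodal set. We say that $\Lambda$ *fills for $I$* if $T_I(\Lambda)=F$. Put
$$k(I)=\min_{u\notin I}d(u)=N-\max_{w\in I}d(w)\ge1,\qquad \mathcal P_I(z)=\sum_{v\in I}z^{d(v)}.$$

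As observed in [KLP], the sets $T_I(x)$, $x\in\Lambda$, are pairwise disjoint by (B2), and the resulting map
$$\pi:T_I(\Lambda)\to\Lambda$$
is a fibre bundle. Local sections of $G\to F_\Theta$ give local trivializations. The same holds for any nonempty ideal contained in $I$ that is left invariant under $W_{S\setminus\Theta}$.

**Lemma 2.1.** *Let $u$ be minimal in $W\setminus I$, let $x\in\Lambda$, and let $c$ be a chamber over $x$. For $y\in\Lambda\setminus\{x\}$, the set $C_u(c)\cap T_I(y)$ is a single point $\varphi(y)$. The map $\varphi:\Lambda\setminus\{x\}\to C_u(c)$ is continuous and injective.*

*Proof.* Choose a chamber $c'$ over $y$ opposite to $c$. Locally this can be done continuously in $y$. The element $w_0u$ is maximal in $I$, so by (B2)
$$C_u(c)\cap T_I(y)=C_u(c)\cap C_{w_0u}(c').$$
This is one point, depending continuously on $y$. Injectivity follows from disjointness of the thickenings. ∎

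**Proposition 2.2.** *The set $\Lambda$ fills for $I$ if and only if it is a closed topological manifold of dimension $k=k(I)$. In that case $\Lambda\cong S^k$, the ideal $I$ has a greatest element, and*
$$\mathcal P_W(z)=(1+z^k)\,\mathcal P_I(z).\tag{1}$$

*Proof.* Choose $u\notin I$ with $d(u)=k$. Then $u$ is minimal in $W\setminus I$, and $w=w_0u$ is maximal in $I$.

Suppose that $\Lambda$ fills. Since $C_u(c)$ misses $T_I(x)$, the map $\varphi$ is onto, and $\pi$ restricts to a continuous inverse. So $\Lambda\setminus\{x\}\cong\mathbb R^k$. By compactness, $\Lambda\cong S^k$.

Now suppose that $\Lambda$ is a closed $k$-manifold. Maximality of $w$ gives $sw<w$ for all $s\notin\Theta$. Hence the interval $[e,w]$ is left invariant under $W_{S\setminus\Theta}$, and $E=T_{[e,w]}(\Lambda)$ is a bundle over $\Lambda$ with fibre $X_w$.

By (B1), this fibre has dimension $N-k$ and $H^{N-k}(X_w;\mathbb Z/2)=\mathbb Z/2$. The top corner of the Serre spectral sequence gives
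$$H^N(E;\mathbb Z/2)=H^k(\Lambda;\mathbb Z/2)\ne0.$$
The set $E$ is compact and locally contractible, so duality identifies this group with $H_0(F,F\setminus E;\mathbb Z/2)$. Since $F$ is connected, $E=F$.

Thus $\Lambda$ fills. Disjointness of the sets $T_I(x)$ then forces $I=[e,w]$. Finally, $H^*(F;\mathbb Z/2)\to H^*(X_w;\mathbb Z/2)$ is onto by (B1). The Leray–Hirsch theorem for $\pi:F\to S^k$ gives (1). ∎

**Proposition 2.3.** *If $\Lambda$ is the limit set of a $\Theta$-transverse group, then either $\dim\Lambda<k(I)$ and $\Omega_I$ is dense, or $\Omega_I=\emptyset$.*

*Proof.* We use covering dimension [HW]. Put $k=k(I)$. If $\dim\Lambda<k$, then $\dim T_I(\Lambda)\le\dim\Lambda+N-k<N$, so $T_I(\Lambda)$ has empty interior.

Suppose that $\dim\Lambda\ge k$, and take $\varphi$ as in Lemma 2.1 with $d(u)=k$. By the countable sum theorem, some compact $A\subset\Lambda\setminus\{x\}$ has dimension at least $k$. Its homeomorphic image $\varphi(A)\subset\mathbb R^k$ therefore contains an open ball $U$. The set $\varphi^{-1}(U)\subset A$ is open in $\Lambda$ and homeomorphic to $U$.

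A transverse group acts on its limit set as a convergence group, and the action is minimal when the limit set is infinite [KLP2]. So the translates of $\varphi^{-1}(U)$ cover $\Lambda$. Hence $\Lambda$ is a closed $k$-manifold, and Proposition 2.2 applies. ∎

## 3. Classification of the ideals

Suppose that some compact antipodal set fills for $I$. By Proposition 2.2,
$$I=[e,w],\qquad W\setminus I=[u,w_0],\qquad u=w_0w,$$
and (1) holds with $k=d(u)$. In particular $I=I_u$. We show that $u$ is exceptional. Together with §2, this proves the dichotomy in Theorem B and its part 1.

### 3.1. Reduction to one factor

For $t\in S$, let $v^t$ be the shortest element of $vW_{S\setminus\{t\}}$. Deodhar's criterion [BB, Theorem 2.6.1] says that $v\le w$ if and only if $v^t\le w$ for every $t$.

Since $u\not\le w$, some $t$ satisfies $u^t\notin I$. Then $u^t\ge u$, so $u^t=u$. Thus $t$ is the only right descent of $u$. Moreover $v\ge u$ if and only if $v^t\ge u$, so $I$ is right invariant under $W_{S\setminus\{t\}}$.

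Likewise, $u$ has a unique left descent $s$, and $I$ is left invariant under $W_{S\setminus\{s\}}$. Its complement $w_0I$ is then also left invariant under $W_{S\setminus\{\iota s\}}$. It is not invariant under all of $W$, so $\iota s=s$.

Since $I$ is balanced,
$$\text{left multiplication by }w_0\text{ fixes no element of }W_{S\setminus\{s\}}\backslash W/W_{S\setminus\{t\}}.\tag{2}$$

An element with a unique right descent lies in one irreducible factor. Write $W=W_1\times W'$ with $u\in W_1$. Then $I=I_1\times W'$, the ideal $I_1$ is balanced, and (1) holds for $(W_1,I_1)$. We may therefore assume that $W$ is irreducible.

Type $A_1$ is immediate. In type $G_2$, the equality $|[e,w]|=6$ forces $\ell(w)=\ell(u)=3$, as in the table.

### 3.2. Types $A$, $D$, $E$

Type $A_{2n}$ is impossible, because $\iota$ fixes no node. In the remaining types the Coxeter number $h$ is even.

All the $m_s$ are equal. So (1) implies that $1+z^{\ell(u)}$ divides
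$$\sum_{v\in W}z^{\ell(v)}=\prod_i\frac{1-z^{d_i}}{1-z},$$
where the $d_i\le h$ are the degrees of $W$. Evaluating at a primitive $2\ell(u)$-th root of unity shows that $2\ell(u)$ divides some $d_i$. Hence
$$\ell(u)\le h/2.\tag{3}$$

For the opposite bound we use a bipartite Coxeter element, as in [DS]. Colour the Dynkin diagram with two colours so that adjacent nodes have different colours. Let $g_+$ and $g_-$ be the products of the generators of each colour. Both alternating products $g_\pm g_\mp g_\pm\cdots$ with $h$ factors are reduced expressions for $w_0$ [Bou, Ch. V, §6].

Split any reduced word for $u$ into maximal blocks of consecutive letters of one colour, and let $j$ be the number of blocks. The letters of a block commute and are distinct. So $u\le g$ for an alternating product $g$ with $j$ factors. If $j<h/2$, then $w_0g$ is an alternating product with $h-j>j$ factors. The subword property gives
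$$u\le g\le w_0g\le w_0u=w,$$
a contradiction.

Combining this with (3), we get $\ell(u)=h/2$, and the colours alternate in every reduced word for $u$. Every such word starts with $s$, so the colour in each position is the same in all of them. A commutation or braid move would change the colour in some position, so no such move is possible. Consequently, consecutive letters are adjacent nodes and the word never backtracks. It traces a path of $h/2$ distinct nodes starting at $s=\iota s$.

In $A_{2n-1}$ this is a path of $n$ nodes starting at the middle node. In $D_n$ it is a path of $n-1$ nodes. In $E_6,E_7,E_8$ it would have $6,9,15$ nodes, whereas the longest paths have $5,6,7$ nodes.

### 3.3. Type $F_4$

Here $w_0=-1$. Among the three simple roots other than that of $t$, there are a long root $\alpha$ and a short root $\beta$ that are orthogonal.

All planes spanned by an orthogonal pair of a long and a short root are $W$-conjugate. Indeed, $W$ is transitive on long roots, and the stabilizer $W(C_3)$ of a long root is transitive on the short roots orthogonal to it.

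In standard coordinates, one such plane is spanned by $(1,1,0,0)$ and $(0,0,1,0)$. It contains
$$(1,1,0,0),\quad(1,1,2,0),\quad(1,1,1,0),\quad(0,0,1,0),$$
which are conjugates of the four fundamental weights. So the fundamental weight $\omega_s$ satisfies $v^{-1}\omega_s\in\operatorname{span}(\alpha,\beta)$ for some $v\in W$.

The element $g=s_\alpha s_\beta\in W_{S\setminus\{t\}}$ negates $v^{-1}\omega_s$. Hence $w_0vgv^{-1}$ fixes $\omega_s$ and lies in $W_{S\setminus\{s\}}$. This contradicts (2).

### 3.4. Type $B_n$

View $W$ as the group of signed permutations, with $s_n$ changing the sign of $n$ and $w_0=-1$. Put
$$a=m_{s_1}=\dots=m_{s_{n-1}},\qquad b=m_{s_n},\qquad [i]=\{1,\dots,i\}.$$
Write $s=s_j$ and $t=s_i$. The group $W_{S\setminus\{s_i\}}$ is the stabilizer of $[i]$. The double cosets in (2) are classified by
$$\mu=|v[i]\cap[j]|,\qquad \nu=|v[i]\cap-[j]|.$$
These take all nonnegative values with $\max(0,i+j-n)\le\mu+\nu\le\min(i,j)$.

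Multiplication by $w_0$ exchanges $\mu$ and $\nu$. By (2), the range of $\mu+\nu$ contains no even number. Hence $\max(i,j)=n$ and $\min(i,j)$ is odd. Since $w_0$ is central, inversion preserves the combinatorial hypotheses on $I$, and it also preserves the table. So we may assume that $i=n$ and $j=2r-1$.

The cosets $vW_{S\setminus\{s_n\}}$ correspond to the subsets $A=\{l:-l\in v[n]\}$ of $[n]$. The shortest representative of $A$ is the product of the words $s_ls_{l+1}\cdots s_n$ over $l\in A$, in decreasing order of $l$. This word is reduced, so its $d$-value is
$$e(A)=\sum_{l\in A}e_l,\qquad e_l=b+(n-l)a.$$

The double coset is determined by $\nu=|A\cap[j]|$. The representatives of $\emptyset,[1],\dots,[j]$ form an increasing chain meeting every double coset. Since $I$ is a balanced ideal, it is therefore given by $\nu\le r-1$. Cancelling common factors in (1) yields
$$\sum_{A\subset[j],\ |A|\ge r}z^{e(A)}\;=\;z^k\sum_{A\subset[j],\ |A|\le r-1}z^{e(A)}.\tag{4}$$
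The lowest term on the left comes from $A_0=\{r,\dots,j\}$, whose shortest representative is $u$. If $r=1$, then $u=s_1\cdots s_n$.

Suppose that $r\ge2$. Subsets of $[j]$ with more than $r$ elements have weight at least $k+e_{r-1}>k+2a$. So the second lowest exponent on the left of (4) is $k+a$, obtained by replacing $r$ by $r-1$ in $A_0$. On the right it is $k+e_j$. Hence $b+(n-j)a=a$, which forces $j=n$ and $a=b$.

The coefficient of $z^{k+2a}$ on the right is now $1$. If $r\ge3$, it is $2$ on the left: in $A_0$ we may replace $r$ by $r-2$, or $r+1$ by $r-1$. Therefore $r=2$, $n=3$ and $u=s_3s_2s_3$. This completes the classification. ∎

**Remark 3.1.** In type $B_n$, every exceptional element has $d(u)=(n-1)a+b$. The ideals $I_{s_n\cdots s_1}$ and $I_{s_1\cdots s_n}$ are both balanced. Indeed, $W/W_{S\setminus\{s_1\}}$ is a chain of $2n$ elements reversed by $w_0$; the first ideal is its lower half, and the second is the inverse of the first. By Proposition 2.2, an antipodal subset of $F$ that fills for some balanced ideal fills for both of these.

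### 3.5. Proof of Corollary C

If $u$ belongs to a simple factor $G_1$, then $s\in\Theta$, since $su\in I$ and $u\notin I$. So $\Lambda$ projects homeomorphically to an antipodal set $\Lambda_1$ in a flag manifold of $G_1$. Writing $F'$ for the full flag manifold of the other factors, we have
$$T_I(\Lambda)=T_{I_1}(\Lambda_1)\times F'.\tag{5}$$

*Part 1.* It remains to consider $G_1$ locally isomorphic to $\mathrm{SL}(2n,\mathbb K)$. Up to duality, filling for an exceptional ideal means that the $n$-planes of $\Lambda_1\cong S^{\kappa n}$ partition $\mathbb K^{2n}\setminus\{0\}$. This gives a fibre bundle $S^{\kappa n-1}\to S^{2\kappa n-1}\to S^{\kappa n}$. Adams's theorem [Ad1] forces $\kappa n\in\{1,2,4,8\}$. This use of Adams's theorem also appears in [CT].

*Part 2.* Balanced ideals exist [KLP], and type $A_2$ is covered by part 1. Suppose that the rank is at least $3$, and take a balanced ideal. By Theorem B we are done unless it is $I_u=[e,w]$ with $u$ exceptional.

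In that case, the table shows that $2\ell(u)$ is the Coxeter number of the factor containing $u$. As the total rank is at least $3$, this is less than $\ell(w_0)$. So $\ell(w)>\ell(u)\ge1$, and
$$I'=(I_u\setminus\{w\})\cup\{u\}$$
is a balanced ideal. The element $w$ covers at least two elements, and these have maximal length in $I'$. Hence $I'$ has no greatest element. By Propositions 2.2 and 2.3, $\Omega_{I'}$ is always dense. ∎

## 4. Filling sets in the full flag manifold

We prove Theorem B(2). By (5), we may assume that $G$ is simple of rank at least $2$, and that an antipodal sphere $\Lambda\cong S^k$ in $F$ fills for $I_u$.

In type $B_2$, filling sets give closed ovoids and spreads of compact quadrangles. These were studied in [KV, Kr1], and the rank two cases below overlap with that work.

Say that a space $Y$ *dominates* $S^k$ if there are maps $S^k\to Y\to S^k$ whose composition is the identity. Since $x\in T_I(x)$, the map $\pi:F\to\Lambda$ is a retraction. By the right invariance in §3.1, it factors through $F_{\{t\}}$. Using Remark 3.1, we obtain:

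> Both $F$ and $F_{\{t\}}$ dominate $S^k$. In type $B_n$, both $F_{\{s_1\}}$ and $F_{\{s_n\}}$ dominate $S^k$, and $k=(n-1)a+b$.

We use two classical theorems.

* **Bott** [Bo]. For every map $S^{2j-1}\to\mathrm U(m)$, the pullback of every class in $H^{2j-1}(\mathrm U(m);\mathbb Z)$ is divisible by $(j-1)!$.
* **James** [Ja]. For $i>3$, the 2-primary part of the finite group $\pi_i(S^3)$ is annihilated by $4$.

Recall that $\mathfrak{su}(2,2)\cong\mathfrak{so}(4,2)$ and $\mathfrak{so}^*(8)\cong\mathfrak{so}(6,2)$. By the classification of real simple Lie algebras, the following cases cover all groups of rank at least $2$ that have a type in the table and are not in $(*)$. We obtain a contradiction in each.

**Complex groups.** The ring $H^*(F;\mathbb Q)$ is generated in degree $2$, and so is its quotient $H^*(S^k;\mathbb Q)$. But $k=2\ell(u)\ge4$.

**$\mathrm{SL}(2n,\mathbb R)$, $\mathrm{SL}(2n,\mathbb H)$ and $\mathrm{Sp}(2n,\mathbb R)$, with $n\ge2$.** Here $\mathbb KP^{2n-1}$ dominates $S^{\kappa n}$. This is impossible, because its mod 2 cohomology ring is generated in degree $\kappa$.

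**$\mathrm{SU}(n,n)$, $n\ge3$, and $\mathrm{Sp}(n,n)$, $n\ge2$.** In the first case $F_{\{s_n\}}\cong\mathrm U(n)$ dominates $S^{2n-1}$, contradicting Bott's theorem. In the second case $F_{\{s_n\}}\cong\mathrm{Sp}(n)$ dominates $S^{4n-1}$. This also contradicts Bott's theorem, because $H^*(\mathrm U(2n);\mathbb Z)\to H^*(\mathrm{Sp}(n);\mathbb Z)$ is onto.

**$\mathrm{SO}^*(2m)$, $m\ge5$.** We have $F=\mathrm U(m)/M$. If $m=2n$, then $M=\mathrm{SU}(2)^n$ and $(a,b)=(4,1)$. If $m=2n+1$, then $M=\mathrm{SU}(2)^n\times\mathrm U(1)$ and $(a,b)=(4,5)$. In both cases $k=2j-1$ with $j\ge5$.

By James's theorem, the image of $[\Lambda]\in\pi_k(F)$ in $\pi_{k-1}(M)$ has finite order $r$ with $8\nmid r$. The class $r[\Lambda]$ lifts to $\pi_k(\mathrm U(m))$. This gives a composition $S^k\to\mathrm U(m)\to F\to S^k$ of degree $r$. By Bott's theorem $(j-1)!$ divides $r$, so $8\mid r$, a contradiction.

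**$E_{7(-25)}$.** Here $n=3$, $(a,b)=(8,1)$ and $k=17$. The Shilov boundary $F_{\{s_3\}}$ is finitely covered by $S^1\times E_6/F_4$, with $E_6$ and $F_4$ compact. This cover also dominates $S^{17}$. By [Ar], the mod 2 cohomology ring of $E_6/F_4$ is generated by a class $x_9$ of degree $9$ and by $\mathrm{Sq}^8x_9$. So every map $S^{17}\to S^1\times E_6/F_4$ is zero on mod 2 cohomology in positive degrees, a contradiction.

**$E_{6(-14)}$.** Here $n=2$, $(a,b)=(6,9)$ and $k=15$. The manifold $Y=F_{\{s_2\}}$ is $\mathrm{Spin}(10)/\mathrm{Spin}(7)$, where $\mathrm{Spin}(7)$ is the stabilizer in $\mathrm{Spin}(9)$ of a unit spinor; see [Kr2]. Thus $Y$ is the unit sphere bundle of
$$\mathrm{Spin}(10)\times_{\mathrm{Spin}(9)}\mathbb R^{16}\to S^9.$$
This vector bundle represents the generator of $\widetilde{KO}(S^9)=\pi_8(\mathrm O)=\mathbb Z/2$ [ABS]. The $J$-homomorphism is injective on that group [Ad2], so $Y\to S^9$ is not fibre homotopically trivial.

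On the other hand, $H^{15}(Y;\mathbb Z)\cong\mathbb Z$ restricts isomorphically to a fibre. The map $Y\to S^{15}$ given by domination pulls a generator back to a generator, so it has degree $\pm1$ on the fibres. By Dold's theorem it gives a fibre homotopy trivialization, a contradiction.

This proves Theorem B. ∎

## 5. The dynamical obstruction

We prove Theorem D. Let $V=\mathbb K^p\oplus\mathbb K^q$, with the standard form $\langle\cdot,\cdot\rangle$ of signature $(p,q)$ and the Euclidean norm $|\cdot|$. The symbol $\perp$ refers to the indefinite form. Put $\sigma=\mathrm{id}\oplus(-\mathrm{id})$, so that $\langle v,\sigma v\rangle=|v|^2$.

Assume that $\partial\Gamma\cong S^{\kappa p-1}$ and that $\rho$ is both $P_1$-Anosov and $P_j$-Anosov, where $2\le j\le q$. We omit $\rho$ from the notation. We use the following standard facts [GW, KLP2].

* There are continuous equivariant maps $x\mapsto x^1\subset x^j$ from $\partial\Gamma$ to isotropic subspaces of dimensions $1$ and $j$. They satisfy $V=x^i\oplus(y^i)^\perp$ for $x\ne y$ and $i\in\{1,j\}$.
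* If $\gamma_n\to x$ and $\gamma_n^{-1}\to y$, then $\gamma_nU_n\to x^j$ for every sequence of $j$-planes $U_n$ converging to a complement of $(y^j)^\perp$.
* The action of $\Gamma$ on $\partial\Gamma$ is a convergence action, and it is cocompact on distinct triples.

Let $\mathcal L$ be the space of isotropic $q$-planes.

**Lemma 5.1.** *Each $L\in\mathcal L$ contains $x^1$ for exactly one point $x=\varpi(L)\in\partial\Gamma$. The map $\varpi$ is continuous.*

*Proof.* Isotropic $q$-planes are the graphs of isometric embeddings $\mathbb K^q\to\mathbb K^p$. So $\mathcal L$ is the Stiefel manifold $V_q(\mathbb K^p)$. The planes containing a given isotropic line form a copy of $V_{q-1}(\mathbb K^{p-1})$, which has codimension $\kappa p-1$ and meets every component of $\mathcal L$.

Hence the bundle $\{(x,L):x^1\subset L\}$ over $\partial\Gamma$ is a closed manifold of dimension $\dim\mathcal L$. Its projection to $\mathcal L$ is injective, because distinct limit lines are not orthogonal. By invariance of domain, the projection is a homeomorphism. ∎

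For $Y\in\mathcal L$ and an isotropic line $v\not\subset Y^\perp$, put
$$L(v,Y)=v\oplus(Y\cap v^\perp)\in\mathcal L.$$
This depends continuously on $(v,Y)$.

The next lemma says that, to first order, one can move within the limit set in any direction of $x^j$. Its proof adapts the rescaling argument for hyperconvex representations [PSW], which also underlies [Li]. We do not assume hyperconvexity.

**Lemma 5.2.** *Let $x_n\to x$ in $\partial\Gamma$ and $Y_n\to Y$ in $\mathcal L$, with $x^j\cap Y^\perp=0$. Let $\xi_n\in x_n^1$ be unit vectors. Let $\eta_n\in x_n^j\setminus\{0\}$ be Euclidean orthogonal to $x_n^1$, with $\eta_n\to0$. Put*
$$v_n=(\xi_n+\eta_n)\mathbb K,\qquad z_n=\varpi(L(v_n,Y_n)).$$
*Then $z_n\to x$, and for large $n$*
$$z_n^1=(\xi_n+\eta_n+\tau_n)\mathbb K\quad\text{with }\tau_n\in Y_n\text{ and }|\tau_n|=o(|\eta_n|).$$

*Proof.* We have $L(v_n,Y_n)\to L(x^1,Y)\supset x^1$, so $z_n\to x$. Since $Y\subset Y^\perp$, we have $x^j\cap Y=0$. For large $n$ it follows that $z_n^1\not\subset Y_n$, so $\tau_n$ is well defined. Also $L(v_n,Y_n)\cap x_n^j=v_n\ne x_n^1$, so $z_n\ne x_n$.

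We claim that every subsequential limit of the planes $\Pi_n=x_n^1\oplus z_n^1$ lies in $x^j$. We pass to further subsequences freely.

Fix $y\ne x$. Choose $\gamma_n\in\Gamma$ such that $\gamma_n^{-1}(x_n,z_n,y)$ converges to a triple $(\hat x,\hat z,\hat y)$ of distinct points. The sequence $\gamma_n$ leaves every finite set. Since $(x_n,z_n,y)\to(x,x,y)$, the convergence property gives $\gamma_n\to x$ and $\gamma_n^{-1}\to\hat y$.

We may assume that $\gamma_n^{-1}Y_n\to\hat Y$ and $\gamma_n^{-1}v_n\to\hat v\subset\hat x^j$. Put $Q=(\hat y^j)^\perp$, so that $\hat x^j\to V/Q$ is an isomorphism.

Because $x^j\cap Y^\perp=0$, there are $j$-planes $U_n\subset Y_n$ converging to a complement of $(x^j)^\perp$. Then $\gamma_n^{-1}U_n\to\hat y^j$. So the isotropic subspace $\hat Y$ contains $\hat y^j$, and therefore $\hat Y\subset Q$. In particular $\hat v\not\subset\hat Y$.

We have $z_n^1\subset v_n\oplus Y_n$ and $z_n^1\perp v_n$. Applying $\gamma_n^{-1}$ and passing to the limit gives
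$$\hat z^1\subset\hat v\oplus\hat Y,\qquad \hat z^1\perp\hat v.$$
Transversality gives $\hat z^1\not\subset Q$. So by the first relation, $\hat z^1$ and $\hat v$ have the same image in $V/Q$. Transversality also gives $\hat z^1\not\perp\hat x^1$. So by the second relation, $\hat v\ne\hat x^1$.

Thus $\hat x^1$ and $\hat z^1$ map to distinct lines of $V/Q$, that is, $(\hat x^1\oplus\hat z^1)\cap Q=0$. Extend $\gamma_n^{-1}\Pi_n$ to $j$-planes converging to a complement of $Q$. Their images under $\gamma_n$ contain $\Pi_n$ and converge to $x^j$. This proves the claim.

Now suppose that $|\tau_n|\ge\varepsilon|\eta_n|$ along a subsequence, for some $\varepsilon>0$. The vectors
$$\frac{\eta_n+\tau_n}{|\eta_n|+|\tau_n|}\in\Pi_n$$
then subconverge to $\eta+\tau$, with $\eta\in x^j$ and $0\ne\tau\in Y$. By the claim, $\tau\in x^j\cap Y=0$, a contradiction. ∎

### Proof of Theorem D(1)

Suppose that $\mathbb K=\mathbb R$, $p\ge3$ and $j=2$. The sphere $\partial\Gamma$ is simply connected. So $x\mapsto x^1$ lifts to an embedding into the Euclidean unit sphere of $V$, and we identify $\partial\Gamma$ with its image $\Sigma$. For the same reason, there is a continuous unit vector field $X(x)\in x^2$ that is Euclidean orthogonal to $x$.

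Fix $x\in\Sigma$ and choose $Y\in\mathcal L$ containing $\sigma x^2$. Then $x^2\cap Y^\perp=0$. Lemma 5.2, with $x_n=x$ and $Y_n=Y$, gives
$$\operatorname{dist}(x+\varepsilon X(x),\Sigma)=o(\varepsilon)\qquad(\varepsilon\downarrow0).$$

Nagumo's theorem [Na] says that a continuous vector field on a compact subset of Euclidean space, satisfying this condition at every point, has a forward integral curve in that subset. So there is a $C^1$ curve $\zeta:[0,\infty)\to\Sigma$ with $\zeta'=X(\zeta)$.

The image of $\zeta$ has zero 2-dimensional Hausdorff measure. The set $\Sigma$ has positive 2-dimensional Hausdorff measure, because its topological dimension is at least $2$ [HW]. Choose $y\in\Sigma$ outside the image of $\zeta$, and put
$$f(t)=\arctan\frac{\langle\zeta(t),X(y)\rangle}{\langle\zeta(t),y\rangle}.$$
Then $f'(t)=g(\zeta(t))$, where
$$g(x)=\frac{\langle X(x),X(y)\rangle\langle x,y\rangle-\langle x,X(y)\rangle\langle X(x),y\rangle}{\langle x,y\rangle^2+\langle x,X(y)\rangle^2}.$$

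The numerator is the determinant of the pairing between $x^2$ and $y^2$. By transversality, $g$ is continuous and nowhere zero on $\Sigma\setminus\{y\}$. Hence $f$ is monotone. As $f$ is bounded,
$$\int_0^\infty|g(\zeta(t))|\,dt<\infty.$$

A unit speed curve spends infinite time in every neighbourhood of each of its accumulation points. So $\zeta$ has no accumulation point other than $y$. Therefore $\zeta(t)\to y$ while $\zeta'(t)\to X(y)\ne0$, which is impossible. ∎

### Proof of Theorem D(2)

Suppose that $\mathbb K\ne\mathbb R$, $p>q$ and $j=q$. Put $k=\kappa p-1$. Give $\mathbb P=\mathbb P(\mathbb K^q)$ its angle metric, of diameter $\pi/2$.

The projection $\mathrm{pr}:V\to\mathbb K^q$ restricts to a similarity from each $x^q$ onto $\mathbb K^q$. Define
$$\Phi:\partial\Gamma\to\mathbb P,\qquad\Phi(x)=\mathrm{pr}(x^1).$$
Over $\mathbb R$, Li shows that the corresponding map is a $C^1$ submersion. We show instead that $\Phi$ lifts homotopies approximately.

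For $\nu\in\mathbb P$, let $v(x,\nu)$ be the line in $x^q$ that projects to $\nu$. Since $x^q\cap(\sigma x^q)^\perp=0$, we can define a continuous map
$$H:\partial\Gamma\times\mathbb P\to\partial\Gamma,\qquad H(x,\nu)=\varpi\big(L(v(x,\nu),\sigma x^q)\big).$$
It satisfies $H(x,\Phi(x))=x$.

There is $\delta\in(0,\pi/4)$ such that
$$\operatorname{dist}(\Phi(x),\nu)\le2\delta\quad\Longrightarrow\quad\operatorname{dist}(\Phi(H(x,\nu)),\nu)\le\tfrac12\operatorname{dist}(\Phi(x),\nu).\tag{6}$$
Otherwise there would be counterexamples $(x_n,\nu_n)$ with $x_n$ convergent and $0<\operatorname{dist}(\Phi(x_n),\nu_n)\to0$. Apply Lemma 5.2 with $Y_n=\sigma x_n^q$ and $v_n=v(x_n,\nu_n)$. Then $\operatorname{dist}(\Phi(x_n),\nu_n)=\arctan|\eta_n|$, while $\operatorname{dist}(\Phi(z_n),\nu_n)=O(|\tau_n|)=o(|\eta_n|)$. This is a contradiction.

Odd-dimensional spheres have finite homotopy groups above their dimension, by Serre's theorem. Since $p>q$, the Hopf fibration $S^{\kappa-1}\to S^{\kappa q-1}\to\mathbb P$ shows that $\pi_k(\mathbb P)$ is finite. So there is a map $f_0:S^k\to\partial\Gamma$ of nonzero degree such that $\Phi\circ f_0$ is null-homotopic.

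Fix any $\nu_*\in\mathbb P$. Subdividing a null-homotopy gives maps $\psi_0=\Phi\circ f_0,\psi_1,\dots,\psi_r\equiv\nu_*$, with consecutive maps uniformly $\delta$-close. Define
$$f_{i+1}(\theta)=H(f_i(\theta),\psi_{i+1}(\theta)).$$
By (6) and induction, $\Phi\circ f_i$ is uniformly $\delta$-close to $\psi_i$. Moreover $f_{i+1}$ is homotopic to $f_i$: move the second argument of $H$ along the unique shortest geodesic from $\Phi(f_i(\theta))$ to $\psi_{i+1}(\theta)$.

Thus $f_r$ has nonzero degree and is onto. It follows that $\Phi(\partial\Gamma)$ lies in the closed $\delta$-ball about $\nu_*$. But $\nu_*$ was arbitrary, and two such balls can be disjoint. This contradiction proves the theorem. ∎

## 6. Proof of Theorem A, and examples

*Proof of Theorem A.* Suppose that $\Omega_I$ is not dense. By Theorem B and Proposition 2.2, it is empty, $I=I_u$ for an exceptional $u$, and $\partial\Gamma\cong\Lambda\cong S^{d(u)}$. Let $G_1$ be the simple factor corresponding to $u$. The projection $\Gamma\to G_1$ is Borel Anosov.

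Suppose that $G_1$ has rank at least $2$. Then it is in the list $(*)$.

If $G_1$ is classical, then $d(u)=\kappa p-1$. For $p>q$ this follows from Remark 3.1, with $a=\kappa$ and $b=\kappa(p-q)+\kappa-1$. For $\mathrm{SO}(p,p)$ it is read from the table. Take the preimage of the projected group in $\mathrm{SO}_0(p,q)$, $\mathrm{SU}(p,q)$ or $\mathrm{Sp}(p,q)$. This finite extension has the same boundary. It is $P_1$- and $P_2$-Anosov, and also $P_q$-Anosov when $p>q$. This contradicts Theorem D.

If $G_1=G_{2(2)}$, then $d(u)=3$. As in [Li], use the embedding $G_{2(2)}\subset\mathrm{SO}(4,3)$. Its three highest weights are $2\alpha+\beta$, $\alpha+\beta$ and $\alpha$, where $\alpha,\beta$ are the short and long simple roots. The resulting representation is therefore $P_1$- and $P_2$-Anosov, contradicting Theorem D(1) with $p=4$.

Hence $G_1$ has rank one, and $I$ consists of the elements with trivial $G_1$-component. For this ideal, (5) reads $T_I(\Lambda)=\Lambda_1\times F'$, where $\Lambda_1$ is the limit set of the convex cocompact projection of $\Gamma$ to $G_1$. A convex cocompact group has full limit set exactly when it is a uniform lattice. This proves both directions. ∎

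**Example 6.1.** For $\Theta\ne S$, exceptional ideals do give empty domains in higher rank; compare [GW, Remark 8.5]. A uniform lattice in $\mathrm{SO}(p,1)\subset\mathrm{SO}(p,q)$, with $p\ge q\ge2$ and $p\ge3$, is $P_1$-Anosov with limit set $S^{p-1}$. Every maximal isotropic subspace meets $\mathbb R^{p,1}$, so the corresponding domain is empty. This covers all types $B_q$ and $D_q$.

Uniform lattices in
$$\mathrm{SL}(2,\mathbb R),\quad\mathrm{SL}(2,\mathbb C)\subset\mathrm{SL}(4,\mathbb R),\quad\mathrm{SL}(2,\mathbb H)\subset\mathrm{SL}(8,\mathbb R),\quad\mathrm{Spin}(9,1)\subset\mathrm{SL}(16,\mathbb R)$$
have limit sets $S^1,S^2,S^4,S^8$ in the middle Grassmannians. These fill by Proposition 2.2. So Corollary C(1) is sharp for $\mathrm{SL}(m,\mathbb R)$: an empty balanced domain occurs if and only if $m\in\{2,4,8,16\}$.

**Example 6.2.** Antipodality alone cannot give Theorem A. Write $\mathbb R^{2m,2}=\mathbb C^m\oplus\mathbb C$ with $m\ge2$, and consider the flags
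$$\mathbb R(z,1)\subset\mathbb C(z,1),\qquad z\in S^{2m-1}.$$
For $z\ne z'$, the Hermitian product $z^*z'-1$ has negative real part. So these flags form an antipodal sphere in $F$. By Proposition 2.2, it fills for both balanced ideals of type $B_2$.
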